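\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{Optimal decremental $c$-edge-connectivity in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $c$, we give a deterministic data structure for an $n$-vertex planar graph that loses edges one at a time.
It tells in constant worst-case time whether two given vertices are joined by $c$ edge-disjoint paths, and it spends $O(n)$ time on preprocessing and all deletions together.
Such bounds were known for $c \le 2$.
The best published total time was $O(n \log n)$ for $c = 3$, and $n^{1+o(1)}$, with $n^{o(1)}$ time per query, for $c \ge 4$.
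\end{abstract}

\section{Introduction}

Two vertices of an undirected graph are \emph{$c$-edge-connected} if they are joined by $c$ edge-disjoint paths.
By Menger's theorem, this means that they cannot be separated by removing fewer than $c$ edges.
The \emph{dynamic $c$-edge-connectivity} problem asks for a data structure that tests this relation for a given pair of vertices while the graph changes.
The problem is \emph{fully dynamic} if edges both appear and disappear, and \emph{decremental} if they only disappear.
The case $c=1$ is ordinary connectivity.

This paper settles the decremental problem in planar graphs for every fixed $c$.
All deletions together take linear time, and a query takes constant time.

\subsection{Prior work}
In general graphs, Holm, de Lichtenberg and Thorup~\cite{HLT} solved the fully dynamic problem for $c \le 2$ in polylogarithmic amortized time.
Jin and Sun~\cite{JinSun} handled every constant $c$, with $n^{o(1)}$ time per update and per query.
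Aamand et al.~\cite{Aamand} gave a randomized decremental algorithm for $m$-edge graphs with total time $O(m) + n^{1+o(1)}$.
This is optimal for dense graphs, but not for sparse ones.

In planar graphs, Eppstein et al.~\cite{EGIS} used separators to support fully dynamic $3$- and $4$-edge-connectivity in $O(\sqrt n)$ time per operation.
Planarity alone does not give constant time, since the $\Omega(\log n)$ lower bound of P\u{a}tra\c{s}cu and Demaine~\cite{PD} for fully dynamic connectivity applies to plane graphs.

Deletions alone are easier.
Giammarresi and Italiano~\cite{GI} obtained polylogarithmic amortized bounds for $c = 2$ and $c=3$.
\L\k{a}cki and Sankowski~\cite{LS} were the first to reach $O(n)$ total time with constant query time, for $c=1$.
Holm et al.~\cite{Contract} achieved the same for $c=2$, and $O(n\log n)$ total time for $c=3$.
Holm and Rotenberg~\cite{HR} extended the linear bound to biconnectivity and to other graph classes with good separators.
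For $3$-vertex-connectivity, the bound of~\cite{SPQR} is $O(n \log^2 n)$.
For $c \ge 4$ we know of no published bound for planar graphs that improves on~\cite{JinSun}.

\subsection{Our results}
We show that for every constant $c$, decremental $c$-edge-connectivity in planar graphs can be solved deterministically in $O(n)$ total time, with $O(1)$ worst-case time per query.
The hidden constants depend on $c$.

The plan comes from \L\k{a}cki and Sankowski~\cite{LS}.
They replace each piece of the graph by a skeleton that is only as large as the boundary of the piece.
Boundaries are small, so one can afford a slower algorithm on the skeletons.
They do this for pieces of size $\log^2 n$, again for pieces of size $O(\log^2 \log n)$, and tabulate what remains.
For $c \le 2$ the skeletons come from explicit descriptions of all small cuts, namely components and trees of bridges.
For general $c$ we have no such description, and no algorithm with polylogarithmic update time to run on the skeletons.
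Three ingredients take their place.

First, we form the skeleton of a piece by contracting \emph{linked} sets.
These sets, and the counting argument that bounds their number, are due to Chalermsook et al.~\cite{Mimic}, and sparsifiers of this kind also underlie~\cite{JinSun}.
We use the fact that the count survives deletions.
A piece with $b$ boundary edges changes its skeleton only $O(b)$ times, however many edges it loses.

Second, we keep a skeleton for the inside and for the outside of every piece in a recursive separator decomposition, as Italiano et al.~\cite{IKLS} did for reachability.
Recomputing after each change would cost about $b^2$ per piece, that is, about $n$ per level of the decomposition.
We reduce this to $O(b^{2-\eps})$ per piece, which makes the sum over the levels geometric.
This is the main technical step.
It uses important cuts~\cite{Marx} and, in the spirit of~\cite{EGIS}, divisions of the skeletons themselves.

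Third, we show that the $c$-edge-connected classes of the graph are the trees of a forest that is determined locally by the skeletons.
This forest is where we apply the two rounds of reduction and the table of~\cite{LS}.
They bring the query time down to a constant.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results that we use.
Section~\ref{sec:simple} defines skeletons and maintains them in quadratic time, and Section~\ref{sec:fast} makes this subquadratic.
Section~\ref{sec:classes} introduces the forest and uses it to maintain the classes in subquadratic time.
Section~\ref{sec:linear} combines these algorithms into one with linear total time and logarithmic query time.
Section~\ref{sec:final} speeds up the queries and proves the main theorem.

\section{Preliminaries}
\label{sec:prelim}
We fix $c \ge 1$ and work on a word RAM with $\Theta(\log n)$-bit words.
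Graphs may have parallel edges, and loops are discarded.
The \emph{size} of a graph is its number of vertices plus its number of edges.
A vertex set is \emph{connected} if it induces a connected subgraph.

A \emph{cut} is a set $S$ of vertices, and $d(S)$ is the number of edges with exactly one end in $S$.
The cut is \emph{small} if $d(S) < c$.
We write $u \sim v$ if no small cut contains exactly one of $u$ and $v$.
This is an equivalence relation, and its equivalence classes are the \emph{classes} of the graph.

For a family $\cP$ of disjoint vertex sets, $H/\cP$ is obtained from $H$ by identifying each set into one vertex.
The cuts of $H/\cP$ are the cuts of $H$ that divide no set of $\cP$.
Hence, if $u \sim v$ in $H$, then their images satisfy the same relation in $H/\cP$.

To give a vertex $z$ a \emph{port}, we create a vertex $z'$, move some edge ends from $z$ to $z'$, and join $z'$ to $z$ by $c$ parallel edges.
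No small cut separates $z$ from $z'$.
So the small cuts before and after this operation correspond to each other and are crossed by the same edges.
Using ports, we replace every vertex of the input graph by a path that follows the cyclic order of its edges.
We may thus assume that the input graph $G$ is planar, has $n$ vertices, and has maximum degree $O(1)$.

We use four known results.

\begin{lemma}[\cite{Fred,KMS}]\label{lem:division}
Let $H$ be a planar graph of size at most $m$, and let $1 \le s \le m$.
In $O(m)$ time one can write $H$ as a union of $O(m/s)$ edge-disjoint subgraphs, called \emph{regions}, each of which has size $O(s)$ and shares $O(\sqrt s)$ vertices with other regions.
\end{lemma}

We call the shared vertices \emph{hubs}.
To apply the usual statement to a graph with parallel edges, subdivide every edge, and then assign each original edge to the region that holds its first half.

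\begin{lemma}[\cite{Goodrich}]\label{lem:goodrich}
For an $n$-vertex planar graph one can build in $O(n)$ time a binary tree with the following properties.
Each node $t$ stands for a set $V_t$ of $n_t$ vertices, and the root stands for all vertices.
The set $V_t$ is partitioned into a stored set $S_t$ of size $O(\sqrt{n_t})$ and the sets of the children of $t$.
The set of a child has at most $2n_t/3$ vertices, and no edge joins the sets of two siblings.
\end{lemma}

\begin{lemma}[important cuts; \cite{Marx}, {\cite[Section 8.2]{Cygan}}]\label{lem:important}
Let $x$ be a vertex, let $Y$ be a nonempty set of other vertices, and let $j$ be a constant.
In linear time one can list at most $4^j$ connected sets $W$ with $x \in W$, $W \cap Y = \emptyset$ and $d(W) \le j$, such that every connected set $A$ with these three properties is contained in a listed set $W$ with $d(W) \le d(A)$.
\end{lemma}

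\begin{lemma}[\cite{Korhonen}]\label{lem:static}
The classes of a graph can be computed deterministically in linear time.
\end{lemma}

Our auxiliary graphs do not only lose edges.
A \emph{split} of a vertex $x$ creates a \emph{copy} $x'$, moves a listed set of edge ends from $x$ to $x'$, and adds fewer than $c$ edges $xx'$.
A \emph{decremental graph} is a graph that undergoes edge deletions and splits, grouped into batches.
Its \emph{length} is its initial size, plus the number of operations, plus the total number of moved ends.
An upper bound on the length will always be known in advance.
A split is undone by identifying $x$ with $x'$.
Therefore the classes of a decremental graph only get finer, where a copy is regarded as coming from the class of its original.

The next lemma is the standard way of relabeling the smaller side.

\begin{lemma}\label{lem:labels}
Let a rooted forest, which never has more than $\nu$ nodes, be built and changed by $M$ operations, grouped into batches.
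An operation adds or removes a parent pointer or an isolated node.
Some nodes are \emph{tokens}.
Tokens are never removed, and after the first batch each new token is a copy of an existing one.
Suppose that two tokens lie in one tree after a batch only if they, or their originals, did so before it.
Then in $O(M \log^2 \nu)$ total time one can store a \emph{label} with each token, so that after every batch two tokens have equal labels exactly when they lie in one tree, and each label points to the root of its tree.
If $k$ tokens are created, labels change $O(k \log k)$ times.
\end{lemma}

\begin{proof}
Keep the forest in Euler tour trees~\cite{HK}.
In $O(\log \nu)$ time they perform an operation, find the root and the number of tokens of a tree, or list the next token of a tree.
A copy starts with the label of its original.
After a batch, inspect the trees that contain a node involved in one of its operations; the other trees have not changed.
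By assumption, all tokens of one tree have the same label.
Among the trees that share a label, one with the most tokens keeps it, and the others get fresh labels.

Consider the sum of $x \log x$ over all labels, where $x$ is the number of tokens with that label.
Creating a token raises it by $O(\log k)$.
A relabeled tree holds at most half of the tokens with its old label, so the sum drops by at least one per relabeled token.
\end{proof}

\section{$O(m^2)$ time algorithm for skeletons}
\label{sec:simple}
Let $X$ be a set of vertices of a graph $H$.
A \emph{mark} of $X$ is the end in $X$ of an edge that leaves $X$.
For $A \subseteq X$, let $\mu(A)$ be the number of marks of $X$ at vertices of $A$, and let $\delta(A)$ be the number of edges between $A$ and $X \setminus A$.

\begin{definition}
A set $A \subseteq X$ \emph{violates} $X$ if $\delta(A) < \min\{c, \mu(A), \mu(X \setminus A)\}$.
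The set $X$ is \emph{linked} if no set violates it.
A \emph{skeleton} of a vertex set $U$ is a partition of $U$ into linked sets, called \emph{clusters}.
\end{definition}

Whether $X$ is linked does not depend on where the edges leaving $X$ end.

\begin{lemma}\label{lem:linked}
Let $\cP$ be a family of disjoint linked sets in $H$.
\begin{enumerate}[(a)]
\item Every small cut $S$ can be \emph{rounded} to a cut that divides no set of $\cP$ and has no larger value of $d$.
Rounding moves only vertices of the sets divided by $S$, and the side chosen for $X \in \cP$ depends only on $S \cap X$.
\item The preimage of a linked set of $H/\cP$ is linked in $H$.
\item If $H$ is planar, then so is $H/\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ divide $X \in \cP$, and put $A = S \cap X$.
Since $\delta(A) \le d(S) < c$, we have $\mu(A) \le \delta(A)$ or $\mu(X \setminus A) \le \delta(A)$.
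In the first case replace $S$ by $S \setminus X$.
This takes $\delta(A)$ edges out of the cut and puts at most $\mu(A)$ edges into it.
Otherwise replace $S$ by $S \cup X$, which is symmetric.
Repeat for all divided sets.

(b) Let $X$ be the preimage, and suppose that $A$ violates $X$.
Redirect the outer ends of the edges leaving $X$ from $A$ to a new vertex $p$, and those of the edges leaving $X$ from $X \setminus A$ to a new vertex $q$.
The sets of $\cP$ inside $X$ stay linked, and $d(A \cup \{p\}) = \delta(A) < c$.
Round this cut to $A' \cup \{p\}$.
Let $a$ count the edges from $p$ to $X \setminus A'$, and let $b$ count the edges from $q$ to $A'$.
Then $\delta(A') + a + b \le \delta(A)$.
Hence $\mu(A') \ge \mu(A) - a > \delta(A) - a \ge \delta(A')$, and likewise $\mu(X \setminus A') > \delta(A')$.
So the image of $A'$ violates the image of $X$, a contradiction.

(c) All marks of a linked set $X$ lie in one component of $H[X]$, since otherwise a component would violate $X$.
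Thus $H/\cP$ is a minor of $H$.
\end{proof}

We maintain a skeleton of $U$ by starting from the single cluster $U$.
Whenever a set $A$ violates a cluster $X$, we \emph{break} $X$ into $A$ and $X \setminus A$.
In the graph with contracted clusters, a break is a split.
Between breaks, the graph may be changed by \emph{edits}.
An edit deletes an edge, inserts an edge, adds an isolated vertex to a cluster, or moves any set of edge ends from one vertex to another vertex of the same cluster.
An insertion is \emph{costly} if the new edge leaves some cluster.
A split of a vertex of $U$ amounts to $O(1)$ edits, none of which is costly.

\begin{lemma}\label{lem:breaks}
Let $b$ be one plus the initial value of $d(U)$ plus the number of costly insertions.
Any sequence of edits and breaks contains $O(b)$ breaks.
Consequently, only $O(b)$ clusters, and $O(b)$ edges that leave a cluster, ever exist.
\end{lemma}

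\begin{proof}
Let $D = 3^{2c}$.
Put $\varphi(x) = 3^x$ for $x \le 2c$, and $\varphi(x) = D(x - 2c + 1)$ for $x \ge 2c$.
The function $\varphi$ is positive and increasing, and $\varphi(x+1) - \varphi(x) \le D$.
Consider the sum of $\varphi(d(X))$ over all clusters $X$.
It starts at $O(b)$, a costly insertion raises it by at most $2D$, and no other edit raises it.

Suppose that a cluster with $x$ marks is broken into clusters with $x_1 \ge x_2$ marks.
By the definition of a violating set, $x_1 \le x - 1$ and $x_1 + x_2 \le x + 2c - 2$.
If $x \le 2c$, then $\varphi(x_1) + \varphi(x_2) \le \frac23 \varphi(x)$.
If $x > 2c$ and $x_2 \ge 2c$, then $\varphi(x_1) + \varphi(x_2) \le \varphi(x) - D$.
If $x > 2c > x_2$, then $\varphi(x_1) \le \varphi(x) - D$ and $\varphi(x_2) \le D/3$.
In every case the sum drops by at least one.
Finally, a break creates one cluster and makes fewer than $c$ new edges leave a cluster.
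\end{proof}

It remains to find violating sets.
We search for them only near the places where the graph has changed.
Call a subset $A$ of a cluster \emph{weak} if $\delta(A) < \min\{c, \mu(A)\}$.
Call a weak set $A$ a \emph{core} if it has no weak proper subset $A'$ with $\delta(A') \le \delta(A)$.
Every weak set $A$ contains a core $A'$ with $\delta(A') \le \delta(A)$.
A core is connected, because some component of a weak set is weak.
Whether $A$ is a core depends only on the edges within $A$, and on how many marks and other edges of the cluster meet each vertex of $A$.

In each cluster we choose $2c$ marks as \emph{anchors}, or all marks if there are fewer.
A core $A$ is \emph{visible} if more than $\delta(A)$ anchors of its cluster lie outside $A$.
We need two observations.
\begin{itemize}
\item A core that is not visible contains an anchor.
Indeed, it misses fewer than $c$ anchors, and it contains a mark.
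\item A cluster $X$ that is not linked has a visible core.
Indeed, let $A$ violate $X$.
If there are $2c$ anchors, then one of $A$ and $X \setminus A$ misses at least $c$ of them.
Otherwise all marks are anchors, and each of the two sets misses more than $\delta(A)$ of them.
In both cases that set is weak, and it contains a visible core.
\end{itemize}
A \emph{test} at a vertex $x$ either returns a connected set that violates the cluster of $x$, or correctly reports that no visible core contains $x$.

\begin{lemma}\label{lem:queue}
A skeleton can be restored after every batch of edits with $O(b + e)$ tests in total, where $e$ is the number of edits and $b$ is as in Lemma~\ref{lem:breaks}.
\end{lemma}

\begin{proof}
We keep a queue that contains a vertex of every visible core.
Initially it holds all vertices with marks.
After an edit or a break, we enqueue the $O(1)$ vertices that gained or lost an edge end or a mark.
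We also enqueue the vertices of the old anchors of the affected clusters, and choose new anchors.
A core that avoids the vertices of the first kind was a core before.
It was then either visible or contained an old anchor, so the invariant is preserved.

To restore the skeleton, we repeatedly test a vertex from the queue.
If the test returns a violating set, we break the cluster.
Otherwise we remove the vertex from the queue.
When the queue is empty there is no visible core, so all clusters are linked.
Each test causes a break or a removal, and Lemma~\ref{lem:breaks} gives the bound.
\end{proof}

\begin{lemma}\label{lem:simple}
If the graph never has size more than $m$, then a skeleton can be maintained in $O(m(b+e))$ total time.
\end{lemma}

\begin{proof}
It suffices to perform a test at $x \in X$ in $O(m)$ time.
For every nonempty set $B$ of at most $c$ anchors, none of them at $x$, apply Lemma~\ref{lem:important} in $H[X]$ with $j = |B| - 1$, taking the vertices of $B$ as $Y$.
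Check whether any listed set violates $X$.

Suppose that a visible core $A$ contains $x$.
Some $B$ lies outside $A$ and has $|B| = \delta(A) + 1$.
Then $A$ is contained in a listed set $W$ with $\delta(W) \le \delta(A)$.
Both $\mu(W) \ge \mu(A)$ and $\mu(X \setminus W) \ge |B|$ exceed $\delta(W)$, so $W$ violates $X$.
\end{proof}

\section{$O(m^{2-\eps})$ time algorithm for skeletons}
\label{sec:fast}
To make a test sublinear, we run it on a graph in which the regions of a division are contracted to their own skeletons.
The difficulty is that a violating set must contain enough marks, and there are too many marks to keep them all apart.
We show that a constant number of marks per hub suffices.
The proof is a variant of the anti-isolation argument of Marx (see~\cite{PW}).

\begin{lemma}\label{lem:reps}
Let $R$ be a graph of size $O(s)$, let $z$ be a vertex of $R$, and let $M$ be a set of marks placed at its vertices, at most $c$ per vertex.
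In $s^{O(c)}$ time one can find a set $M_z \subseteq M$ of size $O(1)$ with the following property.
Every connected small cut $A$ of $R$ with $z \in A$ that contains $k$ marks of $M$ contains at least $\min\{c, k\}$ marks of $M_z$.
\end{lemma}

\begin{proof}
Each such $A$ is the component of $z$ after removing fewer than $c$ edges, so we can list all of them in $s^{O(c)}$ time.
Start from $M_z = M$ and discard marks for as long as the property holds.
At the end, each mark $y \in M_z$ lies in some listed set $A_y$ that contains at most $c$ marks of $M_z$.

Add a vertex $\omega$, and join it by a separate edge to the position of each mark of $M_z$.
In the new graph $d(A_y) < 2c$.
Apply Lemma~\ref{lem:important} with $x = z$, $Y = \{\omega\}$ and $j = 2c$.
The set $A_y$ lies in one of at most $4^{2c}$ sets $W$, and the edge from $y$ to $\omega$ is one of the at most $2c$ edges that leave $W$.
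Hence $|M_z| \le 2c \cdot 4^{2c}$.
\end{proof}

\begin{lemma}\label{lem:fast}
There is a constant $\eps > 0$ with the following property.
Let $H$ be a decremental graph of length at most $m$.
Let $U$ be a set of its vertices, where a copy belongs to $U$ exactly when its original does, and suppose that $H[U]$ is planar after each batch.
Then a skeleton $\cP$ of $U$ can be maintained by breaks in $O(m^{2-\eps})$ total time, with every vertex storing the name of its cluster.
The algorithm looks only at edge ends in $U$, and reports each break as a split of $H/\cP$.
If $H$ ever has $k$ vertices and edges altogether, then these splits move $O(k \log k)$ ends, and the stored names change $O(k \log k)$ times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:queue} we need $O(m)$ tests.
Let $J$ be the disjoint union of the graphs $H[X]$ over all clusters $X$, with the marks placed at its vertices.
For a subset $A$ of a cluster, $\delta(A)$ is the value of the cut $A$ in $J$.
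The graph $J$ is planar whenever a test is made.
It undergoes $O(m)$ \emph{changes}, each of which adds a vertex, or adds or removes one edge or one mark.

\emph{The top graph.}
We keep a division of $J$ from Lemma~\ref{lem:division}, with a parameter $s$ to be chosen later.
New vertices and the ends of inserted edges are declared hubs, and inserted edges belong to no region.
A test at $x$ begins by declaring $x$ and the vertices of the anchors of its cluster to be hubs, which we count as $O(1)$ further changes.
Before a test, we rebuild the division if more than $m/\sqrt s$ changes have been made since the last rebuild.
So during a test there are $O(m/\sqrt s)$ hubs, inserted edges, and pairs of a region and a hub in it.

For each region $R$ we compute the following.
We ignore the components of $R$ that contain no hub.
For every hub $z$ of $R$ we apply Lemma~\ref{lem:reps} to the marks at the non-hub vertices of $R$, keeping at most $c$ per vertex.
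All hubs, and all vertices that carry a mark from some set $M_z$, are called \emph{terminals}.
Every terminal in $R$ gets a port that takes over its edges in $R$.
Using Lemma~\ref{lem:simple}, we compute a skeleton of the set of ports and non-terminal vertices of $R$ in the graph with ports.
We call its clusters \emph{cells}.
Every component of a cell has an edge leaving the cell, so cells are connected, as in the proof of Lemma~\ref{lem:linked}(c).
By Lemma~\ref{lem:breaks}, contracting the cells leaves $O(1)$ vertices and edges per hub of $R$.

The \emph{top graph} is the result of contracting the cells of all regions.
Each of its vertices stores how many marks of $J$ it contains.
It has size $O(m/\sqrt s)$.
A change affects $O(1)$ regions, and each of them is recomputed in $s^{O(c)}$ time.

\emph{A test.}
We run the test of Lemma~\ref{lem:simple} on the top graph.
A set that it returns is connected and has a small cut, so it corresponds to a connected violating set in $J$.
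We must show that the test succeeds if a visible core $A$ contains $x$.
Let $j = \delta(A)$, and let $B$ consist of $j+1$ anchors outside $A$.

We claim that at least $j+1$ marks of $A$ are at terminals.
Let $y \in A$ be a non-hub vertex of a region $R$.
As $A$ is connected and contains the hub $x$, the component of $y$ in $R[A]$ contains a hub $z$.
This component is a connected small cut of $R$.
By Lemma~\ref{lem:reps}, either it has $c$ marks at terminals, or all its marks are at terminals.
Hence at least $\min\{c, \mu(A)\} \ge j+1$ marks of $A$ are at terminals.
Let $C$ be a set of $j+1$ of them.

Among the cuts of $J$ that contain $x$ and the vertices of $C$, and avoid the vertices of $B$, choose $S$ with $d(S)$ minimum.
Then $d(S) \le j$.
Rounding does not move terminals, so we may assume that $S$ divides no cell.
Minimality gives $d(A \cup S) \ge d(S)$, and submodularity of $d$ then gives $d(A \cap S) \le d(A) = j$.
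The set $A \cap S$ contains $C$, so it is weak.
Since $A$ is a core, $A \subseteq S$.

Now regard $S$ as a cut of the top graph, and take the component of $x$ in the subgraph that it induces.
This component contains $C$, avoids $B$, and has at most $j$ edges leaving it.
By Lemma~\ref{lem:important} it lies in a listed set with at most $j$ leaving edges.
That set contains $C$ and avoids $B$, so it is violating.

\emph{A break.}
The \emph{volume} of a set is the number of its vertices plus the number of edge ends of $H$ at them.
We keep $J$ in a dynamic connectivity structure~\cite{HLT}, and for every cluster we keep the list of its components and their volumes.
Once the edges between the two sides of a break are removed from $J$, the violating set is a component.
So either side can be listed in time proportional to its volume, up to a polylogarithmic factor.
The side of smaller volume gets a new name and becomes the copy in the reported split.
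Only $O(k)$ volume is ever created, so the potential from Lemma~\ref{lem:labels} bounds the total volume of the renamed sides by $O(k \log k)$.

\emph{Running time.}
There are $O(\sqrt s)$ rebuilds, each taking $m s^{O(c)}$ time.
The changes take $m s^{O(c)}$ time together, and the tests take $O(m^2/\sqrt s)$ time.
Taking $s$ to be a sufficiently small power of $m$ proves the lemma.
\end{proof}

\section{$O(m^{2-\eps})$ time algorithm for classes}
\label{sec:classes}
Contracting a cluster can merge classes, so a skeleton alone does not determine them.
The missing information is recovered from a skeleton of the complement.

\begin{lemma}\label{lem:open}
Let $\cI$ be a skeleton of a set $P$ in a graph $H$, and let $\cO$ be a skeleton of $V(H) \setminus P$.
Call $u \in P$ \emph{open} if its class in $H/\cO$ contains a cluster of $\cO$, and \emph{closed} otherwise.
\begin{enumerate}[(a)]
\item For $u, v \in P$, we have $u \sim v$ in $H$ if and only if $u \sim v$ in $H/\cO$.
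\item If $u$ is closed, then its class in $H$ is contained in $P$.
\item If each of $u$ and $v$ is open or lies outside $P$, then $u \sim v$ in $H$ if and only if their images satisfy this relation in $H/\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction preserves the relation $\sim$.
This gives (b) and the forward directions of (a) and (c).
For the converse of (a), round a small cut separating $u$ from $v$ with respect to $\cO$.

For the converse of (c), it suffices to show that rounding a small cut $S$ with respect to $\cI$ does not move an open vertex $u$.
Let $Z \in \cO$ satisfy $u \sim Z$ in $H/\cO$.
Round $S$ with respect to $\cO$, obtaining $S'$, and round $S'$ with respect to $\cI$, obtaining $S''$.
Both are small cuts of $H/\cO$, so each has $u$ on the same side as $Z$.
The second rounding does not move $Z$, and hence it does not move $u$.
Since $S' \cap P = S \cap P$, Lemma~\ref{lem:linked}(a) shows that rounding $S$ itself does not move $u$ either.
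\end{proof}

\begin{definition}
A \emph{hierarchy} of $H$ is a rooted tree in which every node $t$ has a vertex set $V_t$.
The root has the set $V(H)$, and the children of $t$ have disjoint subsets of $V_t$.
Every node $t$ other than the root has a skeleton $\cI_t$ of $V_t$ and a skeleton $\cO_t$ of $V(H) \setminus V_t$; for the root, $\cO_t$ is empty.
The \emph{view} $H_t$ is obtained from $H$ by contracting the clusters of $\cO_t$ and of $\cI_{t'}$ for all children $t'$ of $t$.
We require every cluster of $\cI_t$, and of $\cO_{t'}$ for a child $t'$, to be a union of vertices of $H_t$.
\end{definition}

By Lemma~\ref{lem:linked}(b), the skeletons $\cI_t$ and $\cO_{t'}$ may be computed in the view $H_t$ instead of in $H$.
A vertex of $H_t$ is \emph{inner} if it lies within $V_t$, and \emph{outer} if it is a cluster of $\cO_t$.

The \emph{class forest} of a hierarchy has a node for each inner vertex of each view, and a node for each class of a view that contains an inner vertex.
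The parent of an inner vertex is its class.
If a class of $H_t$ also contains an outer vertex, then we pick one of its inner vertices, and the cluster of $\cI_t$ containing that vertex becomes the parent of the class.
This cluster is an inner vertex of the view of the parent of $t$.
All other classes are roots.

Let $T$ be a connected set of nodes of the hierarchy, with topmost node $t_0$.
Let $F_T$ be the part of the class forest that belongs to the views of the nodes in $T$.
Let $H_T$ be obtained from $H$ by contracting the clusters of $\cI_{t'}$ for every $t' \notin T$ whose parent is in $T$.
The vertices of $H_T$ within $V_{t_0}$ are nodes of $F_T$, and we call them the \emph{tokens} of $T$.

\begin{lemma}\label{lem:forest}
Two tokens of $T$ lie in one class of $H_T$ if and only if they lie in one tree of $F_T$.
In particular, the classes of $H$ are given by the trees of the whole class forest.
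\end{lemma}

\begin{proof}
We use induction on $|T|$.
Let $t$ be a node of $T$ with no child in $T$.
By the requirement in the definition of a hierarchy, the clusters of $\cO_t$ and $\cI_t$ are unions of vertices of $H_T$.
They are linked in $H_T$, and $H_T/\cO_t = H_t$.
If $T = \{t\}$, the claim is Lemma~\ref{lem:open}(a), or is trivial when $t$ is the root.

Otherwise let $T' = T \setminus \{t\}$, so that $H_{T'} = H_T/\cI_t$.
Apply Lemma~\ref{lem:open} in $H_T$, with the inner vertices of $H_t$ as $P$.
By (a) and (b), a class of $H_t$ with no outer vertex is a class of $H_T$, and it also forms a whole tree of $F_T$.
Every other token in $P$ lies in the same class of $H_T$, and in the same tree, as the vertex picked for its class.
So we only need to compare picked vertices and tokens outside $P$.
By (c), two of these lie in one class of $H_T$ exactly when their images lie in one class of $H_{T'}$.
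By construction, they lie in one tree of $F_T$ exactly when their images lie in one tree of $F_{T'}$.
The induction hypothesis completes the proof.
\end{proof}

Our first application uses a hierarchy of depth one.

\begin{lemma}\label{lem:classes}
Let $H$ be a decremental graph of length at most $m$ that is planar after each batch.
In $O(m^{9/5} \log^2 m)$ total time one can maintain a label for every vertex, so that after each batch two labels are equal exactly when the vertices lie in one class.
The labels change $O(m \log m)$ times.
\end{lemma}

\begin{proof}
Put $s = m^{4/5}$ and $N = m/\sqrt s = m^{3/5}$.
We work in phases.
When a batch brings the number of operations and moved ends in the current phase above $N$, we apply it to $H$ and start a new phase.
There are $O(m^{2/5})$ phases.

A phase starts with a division of $H$ from Lemma~\ref{lem:division}.
For each region $R$, every hub of $R$ gets a port that takes over its edges in $R$.
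Let $V_R$ consist of these ports and the non-hub vertices of $R$.
We maintain a hierarchy of the graph with ports, in which the root has one child $R$, with the set $V_R$, for each region.
Each skeleton $\cI_R$ is maintained by Lemma~\ref{lem:simple} on the edges that meet $V_R$.
Each skeleton $\cO_R$ is maintained by the same lemma in the view of the root.
After a batch we restore all $\cI_R$ first, and then all $\cO_R$.

Deletions and splits of non-hub vertices translate directly into edits.
When a hub $z$ is split, its copy $z'$ becomes a hub, and the new edges $zz'$ belong to no region.
Ends of edges that belong to no region are moved directly.
For each region $R$ that contains a moved end, we give $z'$ a port in $R$, and move the ends in $R$ from the port of $z$ to the port of $z'$.
In every skeleton, $z'$ joins the cluster of $z$, and a new port joins the cluster of the old port.

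For $R' \neq R$, the hub $z$ and its port in $R$ always lie in one cluster of $\cO_{R'}$, because a break never separates two vertices joined by $c$ edges.
Hence the only costly insertions are the $c$ edges of a new port in $R$, and they are costly only for $\cI_R$ and $\cO_R$.
At most $N$ ports are added, and initially $\sum_R d(V_R) = O(N)$.
By Lemma~\ref{lem:breaks}, all the skeletons together have $O(N)$ breaks in a phase.
It follows that the view of the root has size $O(N)$ and undergoes $O(N)$ edits.
The view of each region has size $O(s + N) = O(s)$.
The view of $R$ changes only when an edge meeting $V_R$ is edited, a vertex is added to $V_R$, a cluster of $\cO_R$ is broken, or an edge between two clusters of $\cO_R$ is deleted.
Over all regions, this happens $O(N)$ times in a phase.

After each batch, we use Lemma~\ref{lem:static} to recompute the classes of every view that changed, and of every region whose skeleton $\cI_R$ changed.
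We rebuild the corresponding parts of the class forest.
In one phase, the skeletons $\cI_R$ take $O(Ns)$ time, and the skeletons $\cO_R$ take $O((m/s) N^2)$ time.
The classes take $O(m + Ns + N^2)$ time and as many operations on the forest.
Each of these bounds is $O(m^{7/5})$, so all phases take $O(m^{9/5})$ time and forest operations.

By Lemma~\ref{lem:forest}, the trees of the forest give the classes of $H$, and these only get finer.
We finish by applying Lemma~\ref{lem:labels}, with the vertices of $H$ as tokens.
The tokens keep their labels from one phase to the next.
\end{proof}

From now on we assume that $\eps < 1/5$, so that Lemmas~\ref{lem:fast} and~\ref{lem:classes} both take $O(m^{2-\eps})$ time.

\section{$O(n)$ time algorithm with logarithmic queries}
\label{sec:linear}
We now maintain a hierarchy of the input graph $G$ on the tree from Lemma~\ref{lem:goodrich}, and write $G_t$ for its views.
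For a node $t$, let $K_t = 2 + \sqrt{n_t} + d(V_t)$, where $d$ refers to the initial graph.
Since $G$ has bounded degree, $K_t = O(n_t)$, and $K_{t'} = O(K_t)$ for every child $t'$ of $t$.
Put $\alpha = 2 - \eps/2$.

\begin{lemma}\label{lem:sum}
There is a constant $\gamma > 0$ such that for every $r \ge 1$, the sum of $K_t^\alpha$ over the nodes with $n_t \ge r$ is $O(n/r^{\gamma})$.
\end{lemma}

\begin{proof}
Every edge that leaves $V_t$ ends in $S_a$ for some proper ancestor $a$ of $t$.
Let $k_{t,a}$ count the edges between $V_t$ and $S_a$, and let $k_{t,t} = 2 + \sqrt{n_t}$.
Then $K_t = \sum_a k_{t,a}$, where $a$ ranges over $t$ and its ancestors.
Choose $\eta, \gamma > 0$ with $\alpha/2 + \alpha\eta < 1 - \gamma$.
The sizes $n_a$ grow geometrically along a path to the root, so $\sum_a n_a^{-\eta} = O(1)$.
Therefore $K_t = O(\max_a k_{t,a} n_a^{\eta})$, and
\[
K_t^\alpha = O\Big(\sum_a k_{t,a}^\alpha \, n_a^{\alpha\eta}\Big).
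\]
Fix $a$.
The subtree of $a$ has $O(1+\log n_a)$ levels, and on each of them the numbers $k_{t,a}$ add up to $O(\sqrt{n_a})$.
So $a$ contributes $O(n_a^{\alpha/2 + \alpha\eta}(1+\log n_a)) = O(n_a^{1-\gamma})$ to the sum over all $t$.
Only nodes $a$ with $n_a \ge r$ contribute.
The nodes with $(3/2)^i \le n_a < (3/2)^{i+1}$ have disjoint sets, so together they contribute $O(n (2/3)^{i\gamma})$.
Summing over the relevant $i$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:maintain}
The hierarchy and its class forest can be maintained under edge deletions in $G$ so that the total time spent at a node $t$ with parent $p$ is $O(K_t^\alpha + K_p^\alpha)$.
The same bound holds for the number of forest operations in the view $G_t$.
For the root, the second term is absent.
\end{lemma}

\begin{proof}
At each node $t$ we keep the view $G_t$ as a decremental graph.
On it we run Lemma~\ref{lem:fast} once for $\cI_t$, unless $t$ is the root, and once for $\cO_{t'}$ for each child $t'$.
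We also run Lemma~\ref{lem:classes} on it.
Each skeleton passes its breaks, and the deletions of edges that leave its clusters, to the neighboring view in which it is contracted.
To initialize, we compute all $\cI_t$ from the leaves up, and then all $\cO_t$ and the classes from the root down.

Let an edge $uv$ be deleted, with $u \in S_t$ and $v \in S_a$.
No edge joins the sets of siblings, so we may assume that $a$ is $t$ or an ancestor of $t$.
The edge occurs in all views on the path from $t$ to $a$.
In the first pass we climb from $t$ to $a$, restoring the skeletons $\cI$.
We continue upward for as long as the view of the parent is changed.
The second pass starts at the highest node reached and descends through all the changed views.
At each of them it restores the skeletons $\cO$ of the children and updates the classes.

In both passes, the clusters that are contracted in the graph being processed have already been restored.
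So this graph is planar by Lemma~\ref{lem:linked}(c), as Lemmas~\ref{lem:fast} and~\ref{lem:classes} require.
We visit only nodes whose view changes.

No insertion is costly.
By Lemma~\ref{lem:breaks}, the view $G_t$ has $O(K_t)$ vertices and edges over its whole life.
By Lemma~\ref{lem:fast}, its splits move $O(K_t \log K_t + K_p \log K_p)$ ends.
This also bounds its length $m_t$, and the time spent at $t$ is $O(m_t^{2-\eps}) = O(K_t^\alpha + K_p^\alpha)$.

For the forest, we store with each class of $G_t$ a list of its inner vertices and the number of its outer vertices.
We always pick the first vertex of the list.
Then $O(1)$ pointers change when a vertex is created, gets a new class label, or gets a new cluster name in $\cI_t$.
This happens $O(m_t \log m_t)$ times.
\end{proof}

\begin{lemma}
Decremental $c$-edge-connectivity in planar graphs can be solved in $O(n)$ total time, with $O(\log n)$ time per query.
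\end{lemma}

\begin{proof}
Every node has at most two children, so Lemmas~\ref{lem:sum} and~\ref{lem:maintain} give the total time.
By Lemma~\ref{lem:forest}, a query only has to compare the roots of two vertices in the class forest, which has depth $O(\log n)$.
\end{proof}

\section{$O(n)$ time algorithm with constant-time queries}
\label{sec:final}
To reach the root of the class forest faster, we cut the hierarchy into three layers and cross each of them in one step.
Let
\[
\rho = (\log n)^{2/\gamma} \qquad\text{and}\qquad \tau = (\log \rho)^{2/\gamma}.
\]
We may assume that $n$ is large, so that $\tau < \rho < n$.
A node $t$ is \emph{large} if $n_t \ge \rho$, and \emph{medium} if $\tau \le n_t < \rho$.
The remaining children of these nodes are \emph{tiny}.
We remove the descendants of every tiny node $t$, so that all vertices of $V_t$ appear uncontracted in its view.
Tiny nodes are handled with a table, as in~\cite{LS}.

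\begin{lemma}\label{lem:tiny}
After $o(n)$ preprocessing time, a tiny node $t$ with parent $p$ can be maintained in $O(n_t + K_p \log K_p)$ total time, and it reports splits that move $O(K_p \log K_p)$ ends.
The parent in the class forest of any inner vertex or class of $G_t$ can be found in $O(1)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:breaks}, the view $G_t$ has $O(\tau)$ vertices and edges over its whole life.
We give them local numbers of size $O(\tau)$, and use arrays to translate these numbers.
The \emph{state} of $t$ consists of the view, its set of inner vertices, and the partition $\cI_t$.
It takes $O(\tau \log \tau) = o(\log n)$ bits, so there are $n^{o(1)}$ states.

For every state we precompute three things.
The first is the state that results from adding a vertex, adding or deleting an edge, or moving one edge end.
The second is a sequence of breaks that restores $\cI_t$, with the resulting state and the splits to be reported.
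In each of these splits, the side with fewer marks is the copy.
The third is the part of the class forest that belongs to the view.

Building the initial state and deleting the edges that meet $V_t$ take $O(n_t)$ lookups.
The skeleton $\cO_t$ contributes $O(K_p \log K_p)$ further lookups, by Lemma~\ref{lem:fast}.
Since $d(V_t) = O(K_p)$, only $O(K_p)$ marks of $\cI_t$ ever exist.
The potential from Lemma~\ref{lem:labels} therefore bounds the number of moved ends by $O(K_p \log K_p)$.
\end{proof}

\begin{theorem}
For every constant $c$, there is a deterministic data structure for an $n$-vertex simple planar graph that takes $O(n)$ time for preprocessing and any sequence of edge deletions, and decides in $O(1)$ worst-case time whether two given vertices are $c$-edge-connected.
\end{theorem}

\begin{proof}
We maintain the large and medium nodes by Lemma~\ref{lem:maintain}, and the tiny nodes by Lemma~\ref{lem:tiny}.
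The bound on moved ends in Lemma~\ref{lem:tiny} is the one that the proof of Lemma~\ref{lem:maintain} needs from a child.
The sets of the tiny nodes are disjoint, so by Lemma~\ref{lem:sum} the total time is $O(n)$.

Let $T$ be either the set of all large nodes, or a maximal connected set of medium nodes.
The graph $G_T$ changes only by deletions and splits, so its classes only get finer.
By Lemma~\ref{lem:forest}, the forest $F_T$ with the tokens of $T$ satisfies the assumption of Lemma~\ref{lem:labels}.
We apply that lemma to every such $T$, with one batch per deletion in $G$.

By Lemmas~\ref{lem:sum} and~\ref{lem:maintain}, the forest of the large nodes undergoes $O(n/\rho^\gamma) = O(n/\log^2 n)$ operations.
Each of them costs $O(\log^2 n)$ amortized time.
The forests of the medium nodes undergo $O(n/\tau^\gamma) = O(n/\log^2 \rho)$ operations together.
Each of these forests has $O(\rho \log \rho)$ nodes, because $K_t = O(n_t)$, so an operation costs $O(\log^2 \rho)$ amortized time.
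Thus all labels are maintained in $O(n)$ time.

To answer a query, we find the roots of both vertices in the class forest.
A vertex of $G$ either lies in a tiny node or is a token of one of the sets $T$.
In a tiny node, Lemma~\ref{lem:tiny} leads in $O(1)$ time to a root or to a token.
From a token of $T$, its label leads to the root of its tree in $F_T$.
This node is either a root of the whole forest, or $T$ consists of medium nodes and the parent of this node is a token of the set of large nodes.
So a constant number of steps suffices.
By Lemma~\ref{lem:forest}, the two vertices are $c$-edge-connected exactly when they have the same root.
\end{proof}

For a planar graph with parallel edges and $m$ edges in all, the same proof gives $O(n+m)$ total time.
Running the structure for each of the thresholds $1, \dots, c$ yields, within the same bounds, the maximum number of edge-disjoint paths between two vertices, capped at $c$.

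\section{Conclusion and open problems}
We have proved that in a planar graph under edge deletions, $c$-edge-connectivity can be maintained as fast as connectivity, up to a factor that depends only on $c$.
That factor is very large in our construction, and we do not know whether it can be made polynomial in $c$.

Our class forest relies on $c$-edge-connectivity being an equivalence relation, so it does not apply to vertex connectivity.
It would be interesting to obtain the same bounds for $c$-vertex-connectivity for every constant $c$.

\end{document}
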